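\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mbb}{m_{0\nu\beta\beta}}
\newcommand{\head}[1]{\medskip\noindent\textit{#1}\par\nopagebreak\noindent\ignorespaces}

\begin{document}

\begin{center}
{\Large\bf Exact and Universal Distributions for the Neutrino Mass Scale and the Majorana Phases from Flavour Hierarchies}

\bigskip Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Froggatt-Nielsen seesaw models with random $\mathcal O(1)$ couplings constrain the lightest neutrino mass and the Majorana phases. These predictions have so far been obtained by sampling particular priors. We derive them analytically. For Gaussian couplings we integrate out both seesaw matrices and obtain the density of the light neutrino mass matrix as a Pfaffian, for any value of the hierarchy parameter $\eta$. For doublet charges $(1,0,0)$ we prove that the distribution conditioned on the oscillation data tends, as $\eta\to0$, to an elementary law which is the same for a large class of priors, including the log-uniform one. This limiting law gives $m_1=2.9^{+2.0}_{-0.6}$~meV and $\alpha_{21}/\pi=1.00\pm0.12$, and it fixes $|\alpha_{31}-2\delta|$ as a function of $m_1$. We also compute the leading departure from the limit. For Gaussian couplings and no charged lepton mixing, $\langle\mbb^2\rangle\simeq\frac{244}{25}\eta^2\langle m_\beta^2\rangle$, which is $(1.7~\text{meV})^2$ at $\eta^2=1/300$.
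\end{abstract}

\section{Introduction}

Quarks and charged leptons have strongly hierarchical masses, whereas neutrinos combine a mild hierarchy with large mixing angles. An Abelian flavour symmetry \cite{FN} can describe both patterns by powers of one small parameter $\eta$. For the $\mathrm{SU(5)}$ invariant charges of Refs.~\cite{SU5}, with $\eta^2\simeq1/300$, the seesaw mechanism leads to
\begin{equation}\label{texture}
m_\nu\propto\begin{pmatrix}\eta^2&\eta&\eta\\ \eta&1&1\\ \eta&1&1\end{pmatrix}.
\end{equation}
Every coupling carries an unknown $\mathcal O(1)$ factor, so the predictions are statistical \cite{random}. Buchm\"uller, Domcke and Schmitz \cite{BDS} drew these factors from a log-uniform distribution and kept the matrices compatible with the data. They predicted $\sin^22\theta_{13}=0.07^{+0.11}_{-0.05}$, in agreement with the later measurement, together with
\begin{equation}\label{BDS}
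m_1=2.2^{+1.7}_{-1.4}~\text{meV},\qquad \alpha_{21}/\pi=1.0\pm0.2,\qquad \mbb=1.5^{+0.9}_{-0.8}~\text{meV}.
\end{equation}

This approach has since been extended to Bayesian model comparison and to large scans over charges \cite{BMM,ISW,CCKM}. Most recently, Yu and Zhou \cite{YZ} found that the seesaw mechanism lowers $m_1$ and weakens the cancellation in $\mbb$, compared with a directly generated mass matrix. These results are numerical, and their dependence on the prior is tested by repeating the calculation. On the analytic side, the Gaussian seesaw ensemble without charges has been studied for many generations \cite{BT}. For three generations, Fortin, Giasson and Marleau \cite{FGM} expressed its density as a nine-dimensional integral, which they evaluated by Monte-Carlo methods.

In this article we obtain three analytic results. First, we solve the Gaussian seesaw ensemble. The neutrino sector of every model with factorized charge suppressions is then governed by one function of three invariants. Second, neglecting charged lepton mixing, we prove from this solution that the texture \eqref{texture} favours $\alpha_{21}$ near $\pi$ for every $\eta<1$. In Ref.~\cite{BDS} this was explained with a one-parameter example. Third, we prove that the dependence on the prior disappears as $\eta\to0$, and we find the limiting distribution in closed form. This last result covers the log-uniform couplings of Ref.~\cite{BDS}, including charged lepton mixing. The proofs are given in the appendices.

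\section{Lepton masses and mixings}

\head{Masses}
The charges of the three right-handed neutrinos cancel in the seesaw formula. The neutrino and charged lepton mass matrices are therefore
\begin{equation}\label{model}
m_\nu=DKD,\qquad K=\mu\,XM^{-1}X^T,\qquad m_\ell\propto D\,Y D_R,
\end{equation}
with $D=\diag(\eta,1,1)$ and $D_R=\diag(\eta^2,\eta,1)$. The matrices $X$, $M=M^T$ and $Y$ contain the $\mathcal O(1)$ factors of the Dirac, Majorana and charged lepton couplings, and $\mu$ is an overall mass scale. As in Ref.~\cite{BDS}, renormalization group effects are ignored.

\head{Mixing}
Let $V_L^Tm_\ell V_R=y\equiv\diag(m_e,m_\mu,m_\tau)$. In this basis the neutrino mass matrix is
\begin{equation}
m=V_L^Tm_\nu V_L=U^*\diag(m_1,m_2,m_3)\,U^\dagger,
\end{equation}
where $U$ is the PMNS matrix in the parametrization used in Ref.~\cite{BDS}. The suppressed flavour direction becomes the unit vector $n=V_L^\dagger(1,0,0)^T$. Its misalignment with the electron is $|n_\perp|^2=1-|n_1|^2$. We abbreviate
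\begin{equation}
u_i=|U_{ei}|^2,\qquad a_i=u_im_i,\qquad \alpha=\alpha_{21},\qquad \phi=\alpha_{31}-2\delta,
\end{equation}
so that
\begin{equation}
m_\beta^2=\sum_iu_im_i^2,\qquad \mbb=\big|a_1+a_2e^{i\alpha}+a_3e^{i\phi}\big|.
\end{equation}

We shall need the polynomial
\begin{equation}
\det(KK^\dagger+z)=z^3+e_1z^2+e_2z+e_3 .
\end{equation}
Its coefficients are $e_1=\|K\|^2$, $e_2=\|\adj K\|^2$ and $e_3=|\det K|^2$, where $\|K\|^2=\tr KK^\dagger$ and $\adj$ denotes the adjugate. Set $\kappa=\eta^{-2}-1$, $v=U^\dagger n$ and $(q_1,q_2,q_3)=(m_2m_3,m_1m_3,m_1m_2)$. From $V_L^\dagger D^{-2}V_L=1+\kappa\,nn^\dagger$ and $\adj K=\eta^{-2}D(\adj m_\nu)D$ one finds
\begin{equation}\label{inv}
\begin{split}
e_1&=\sum_im_i^2\,\big(1+2\kappa|v_i|^2\big)+\kappa^2\Big|\sum_im_iv_i^2\Big|^2,\\
e_2&=\eta^{-2}\sum_iq_i^2\,\big(\eta^{-2}-2\kappa|v_i|^2\big)+\kappa^2\Big|\sum_iq_iv_i^2\Big|^2,\\
e_3&=\eta^{-4}(m_1m_2m_3)^2 .
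\end{split}
\end{equation}
Without charged lepton mixing, $v_i=U_{ei}^*$.

\head{Experimental input}
The angle $\theta_{13}$ is now part of the input. Unless stated otherwise we assume normal ordering and use the best-fit values \cite{NuFit}
\begin{equation}
\begin{aligned}
\sin^2\theta_{12}&=0.3039,&\Delta m^2_{21}&=74.51~\text{meV}^2,\\
\sin^2\theta_{13}&=0.0224,&\Delta m^2_{31}&=2514~\text{meV}^2 .
\end{aligned}
\end{equation}
Hence $u=(0.6805,0.2971,0.0224)$ and $m_\beta^2=m_1^2+78.45~\text{meV}^2$. The properties of these numbers that matter for our main results are
\begin{equation}\label{r}
u_1>u_2+u_3,\qquad \frac{a_3}{a_2}\le r\equiv\frac{u_3}{u_2}\sqrt{\frac{\Delta m^2_{31}}{\Delta m^2_{21}}}=0.438<1 .
\end{equation}

\section{Random couplings}

\head{Conditional distribution}
We take $X$, $M$, $Y$ and $\mu$ to be independent. The unknown seesaw scale is given the measure $d\mu/\mu$. In Ref.~\cite{BDS} it was varied in a preliminary run and then fixed. We write the resulting density of $K$ as $H(K)/|\det K|$. Since $K$ has twelve real components, $H$ is homogeneous of degree $-9$.

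The flat measure on complex symmetric matrices is \cite{random}
\begin{equation}\label{takagi}
dm\propto\prod_{i<j}|m_i^2-m_j^2|\,\prod_idm_i^2\;dU,
\end{equation}
and the Haar measure $dU$ is flat in $\alpha$ and $\phi$. At fixed oscillation parameters this leaves $m_1\,dm_1\,d\alpha\,d\phi$. Because $|\det K|\propto m_1m_2m_3$, the unknown parameters have the distribution
\begin{equation}\label{post}
dP_\eta\propto\frac{dm_1\,d\alpha\,d\phi}{m_2m_3}\,\Big\langle H\big(D^{-1}V_L^*\,m\,V_L^\dagger D^{-1}\big)\Big\rangle .
\end{equation}
The average runs over $V_L$ and the unphysical phases of $U$. If $\theta_{23}$ and $\delta$ are left free, it also includes all left multiplications of $U$ by $\mathrm{U(1)}\times\mathrm{U(2)}$.

\head{Gaussian couplings}
Let $X$ and $M$ have densities proportional to $e^{-\|X\|^2}$ and $e^{-\|M\|^2}$. Up to the choice of units, this is the ensemble of Refs.~\cite{ISW,FGM}. In Appendix~\ref{appA} we show that for $N$ generations the matrix $K=XM^{-1}X^T$ has the density
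\begin{equation}\label{dual}
f(K)=\frac{c_N}{|\det K|}\,\bigg\langle\prod_{j=1}^{2N+1}\det\big(KK^\dagger+z_j\big)^{-1/2}\bigg\rangle_{\!z}.
\end{equation}
Here $c_N=\pi^{-N(N+1)/2}\prod_{j=1}^N(N+j)!/(j-1)!$, with the volume element defined by the metric $\|dK\|^2$. The variables $z_j>0$ are averaged with the weight $|\Delta(z)|\,e^{-\sum_jz_j/4}$, where $\Delta(z)=\prod_{i<j}(z_j-z_i)$.

This is the weight of a Laguerre orthogonal ensemble, so de Bruijn's formula \cite{dB} turns the average into a Pfaffian of size $2N+2$. With $g_k(z)=z^ke^{-z/4}\det(KK^\dagger+z)^{-1/2}$ for $k=0,\dots,2N$,
\begin{equation}\label{pf}
\begin{gathered}
f(K)\propto\frac1{|\det K|}\operatorname{Pf}\begin{pmatrix}\mathcal A&h\\-h^T&0\end{pmatrix},\\
\mathcal A_{kl}=\int_0^\infty\!\!\int_0^\infty dz\,dz'\operatorname{sgn}(z'-z)\,g_k(z)g_l(z'),\qquad h_k=\int_0^\infty dz\,g_k(z).
\end{gathered}
\end{equation}
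Thus the $N^2$-dimensional integral of Ref.~\cite{FGM} is replaced by double integrals for every $N$.

For $N=3$, integrating over the scale gives $H\propto F(e_1,e_2,e_3)$, where
\begin{equation}\label{F}
F=\int_{z_j>0}d^7z\,\frac{|\Delta(z)|}{(\sum_jz_j)^{22}}\prod_{j=1}^7\big(z_j^3+e_1z_j^2+e_2z_j+e_3\big)^{-1/2}.
\end{equation}
The function $F$ does not depend on $\eta$ or on the charges. It is continuous on matrices of rank at least two, and there are absolute constants $C_\pm>0$ with
\begin{equation}\label{bound}
C_-\le e_1^{5/2}e_2\,F\le C_+ .
\end{equation}

\head{General couplings}
For the limit $\eta\to0$ we allow any prior with the following properties. The distributions of $X$ and $M$ and all constants are independent of $\eta$.
\begin{itemize}
\item[(i)] $X$ has a density $p(X)\le Ce^{-c\|X\|^2}$. It is continuous away from finitely many surfaces $|X_{ij}|=\text{const}>0$, and positive in a neighbourhood of the set where all $|X_{ij}|=1$.
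\item[(ii)] $M$ either has a density bounded by a Gaussian or is confined to a compact set of invertible symmetric matrices. The unit matrix lies in its support.
\item[(iii)] The charged lepton mixing obeys $|n_\perp|\le C\eta$.
\end{itemize}

In Ref.~\cite{BDS} all moduli are log-uniform in $[10^{-1/2},10^{1/2}]$, the phases of $X$ and $Y$ are uniform, and $M$ is real and diagonal. Conditions (i) and (ii) then hold. Condition (iii) follows from the cut on the charged lepton masses, which we use in the form $m_\mu/m_\tau\ge c\eta$. To see this, normalize $m_\ell=DYD_R$. Then $m_\tau\ge|Y_{33}|\ge10^{-1/2}$, so $m_\mu m_\tau\ge c\eta/10$. Column $j$ of $\adj m_\ell$ has norm at least $m_\mu m_\tau|(V_L)_{j1}|$. For $j=2,3$ its entries are minors containing the first row of $m_\ell$, and these are $\mathcal O(\eta^2)$. Hence $|n_\perp|^2=|(V_L)_{21}|^2+|(V_L)_{31}|^2=\mathcal O(\eta^2)$.

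\section{Observables and results}

\head{Joint distribution at finite $\eta$}
Let $X$, $M$ and $Y$ all be Gaussian, with a log-uniform normalization of $m_\ell$. Conditioned on all six oscillation parameters and on the charged lepton masses, the distribution of the remaining parameters is exactly
\begin{equation}\label{exact}
dP_\eta\propto\frac{dm_1\,d\alpha\,d\phi}{m_2m_3}\int_{|n|=1}dn\;\Omega(n)\,F(e_1,e_2,e_3).
\end{equation}
The $e_i$ are given by Eq.~\eqref{inv}. The charged lepton weight, derived in Appendix~\ref{appA}, is
\begin{equation}\label{Omega}
\Omega(n)=\bigg|\frac1{\Delta(\ell)}\sum_{\pi\in S_3}\frac{\operatorname{sgn}\pi}{\big(\ell_{\pi(1)}+\eta^2\ell_{\pi(2)}+\eta^4\ell_{\pi(3)}\big)^6}\bigg|,
\end{equation}
where the $\ell_i$ are the eigenvalues of $y(1+\kappa\,nn^\dagger)y$. If charged lepton mixing is neglected, the integral over $n$ is absent. For other charges one inserts the same function $F$ into Eq.~\eqref{post}, with the appropriate $D$.

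For any fixed $D$, the ratios $e_1/m_3^2$ and $e_2/(m_2m_3)^2$ are bounded above and below. By Eq.~\eqref{bound}, the density of $m_1$ therefore lies between two positive, $D$-dependent multiples of $m_2^{-3}m_3^{-8}$. It falls as $m_1^{-11}$ at large $m_1$, and it does not vanish at $m_1=0$.

\head{The Majorana phase $\alpha_{21}$ at finite $\eta$}
Take Gaussian $X$ and $M$ and set $V_L=1$. For every $\eta<1$ and every $m_1>0$, the conditional density $\rho(\alpha)$ on $[0,2\pi]$ is symmetric about $\pi$ and satisfies
\begin{equation}\label{phase}
\begin{split}
&\rho(\alpha)<\rho(\pi-\alpha)\quad\text{whenever }\cos\alpha>0,\\
&\rho(\alpha)\text{ strictly decreases with }|\alpha-\pi|\quad\text{for }|\alpha-\pi|\ge\arcsin r\simeq0.144\,\pi .
\end{split}
\end{equation}
Here angles are understood modulo $2\pi$. The proof is given in Appendix~\ref{appB}. All maxima of $\rho$ thus lie within $26^\circ$ of $\pi$, however weak the flavour hierarchy is. Both statements survive the integration over $m_1$, and they also hold at fixed $\mu$.

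\head{Absolute mass scale and phases for $\eta\to0$}
It is well known that $\mbb$ can vanish only in an interval $m_-\le m_1\le m_+$ in which $a_1$, $a_2$ and $a_3$ form a triangle \cite{funnel}. The end points solve $a_1=a_2\mp a_3$, which gives
\begin{equation}
m_-=2.24~\text{meV},\qquad m_+=6.34~\text{meV}.
\end{equation}
The flavour hierarchy selects a definite probability distribution on this interval.

Assume (i)--(iii), keep $\Delta m_{21}^2$, $\Delta m_{31}^2$, $\theta_{12}$ and $\theta_{13}$ fixed, and leave $\theta_{23}$ and $\delta$ free. We prove in Appendix~\ref{appC} that $P_\eta$ converges weakly, as $\eta\to0$, to
\begin{equation}\label{law}
dP_0\propto\frac{dm_1}{m_2\,m_3\,m_\beta^7\,\sqrt{(m_1^2-m_-^2)(m_+^2-m_1^2)}},\qquad m_-<m_1<m_+ .
\end{equation}
The phases are those which close the triangle,
\begin{equation}\label{triangle}
\cos\alpha=\frac{a_3^2-a_1^2-a_2^2}{2a_1a_2},\qquad
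\cos\phi=\frac{a_2^2-a_1^2-a_3^2}{2a_1a_3},\qquad \sin\alpha\,\sin\phi\le0,
\end{equation}
and the two $CP$ conjugate solutions are equally likely. The limit does not depend on the distributions of $X$, $M$ or $Y$. For Gaussian $X$ it is also unchanged if $\theta_{23}$ and $\delta$ are fixed.

To evaluate Eq.~\eqref{law}, put $m_1^2=(22.60-17.58\cos\chi)~\text{meV}^2$ with $0\le\chi\le\pi$. Then $dP_0\propto W d\chi$ with the smooth weight $W=1/(m_1m_2m_3m_\beta^7)$. Simpson's rule with step $\pi/12$ gives Tab.~\ref{tab}. Quoting the median and the $16\%$ and $84\%$ quantiles, as in Eq.~\eqref{BDS}, we find
\begin{equation}\label{numbers}
\begin{aligned}
m_1&=2.9^{+2.0}_{-0.6}~\text{meV},&\qquad \alpha_{21}/\pi&=1.00\pm0.12,\\
\textstyle\sum_im_i&=62.3^{+2.9}_{-0.8}~\text{meV},& m_\beta&=9.3^{+0.8}_{-0.2}~\text{meV}.
\end{aligned}
\end{equation}
Ref.~\cite{BDS} found $\alpha_{31}$ and $\delta$ to be separately almost flat. In the limit their combination $\phi=\alpha_{31}-2\delta$ is determined by $m_1$ up to its sign, and $\cos\phi>0$ has probability $0.69$.

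\begin{table}[t]
\centering
\begin{tabular}{c|ccccccc}
$\chi/\pi$&0&1/6&1/3&1/2&2/3&5/6&1\\\hline
$m_1$ [meV]&2.24&2.72&3.72&4.75&5.60&6.15&6.34\\
$W/W(0)$&1&0.737&0.402&0.218&0.132&0.095&0.085\\
cumulative probability&0&0.42&0.69&0.83&0.91&0.96&1\\
$|\alpha-\pi|/\pi$&0&0.107&0.132&0.113&0.079&0.040&0\\
$|\phi|/\pi$&0&0.29&0.49&0.64&0.77&0.89&1
\end{tabular}
\caption{The limiting distribution, Eqs.~\eqref{law} and \eqref{triangle}.}\label{tab}
\end{table}

\head{Mass ordering}
No inverted spectrum appeared in the sample of Ref.~\cite{BDS}. Under the assumptions leading to Eq.~\eqref{law}, the odds of inverted against normal ordering are $\mathcal O(\eta^3)$, cf.\ Appendix~\ref{appC}.

\head{Neutrinoless double-beta decay}
Since $\mbb$ vanishes in the limit, it measures the departure from Eq.~\eqref{law}. For Gaussian $X$ and $M$, with $\theta_{23}$ and $\delta$ free and any charged lepton mixing obeying (iii), Appendix~\ref{appD} gives
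\begin{equation}\label{rms}
\langle\mbb^2\rangle=\Big(\frac{244}{25}\,\eta^2+2\,\langle|n_\perp|^2\rangle\Big)\langle m_\beta^2\rangle_0+o(\eta^2).
\end{equation}
Here $\langle m_\beta^2\rangle_0=91.6~\text{meV}^2$ is the average with respect to $P_0$. At $\eta^2=1/300$ the first term corresponds to a root mean square of $1.7$~meV, close to the sampled value in Eq.~\eqref{BDS}.

This value is larger than the short side of the triangle, $a_3\simeq1.1$~meV. At $\eta^2=1/300$ one should therefore expect a considerable smearing of Eq.~\eqref{law}, with a tail below $m_-$ as in Eq.~\eqref{BDS}. The intervals \eqref{numbers} describe the limit and are not error bars at this value of $\eta$.

\head{Seesaw versus direct generation}
If $K/\mu$ is itself a Gaussian symmetric matrix, the density of $K$ is proportional to $e_1^{-6}$. The limit is then Eq.~\eqref{law} with $1/(m_2m_3m_\beta^7)$ replaced by $m_1/m_\beta^{10}$, and $244/25$ is replaced by $1/2$ in Eq.~\eqref{rms}, cf.\ Appendix~\ref{appD}.

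The ratio of the seesaw density to the direct one is proportional to $m_\beta^3/(m_1m_2m_3)$. It decreases on $[m_-,m_+]$, because there $3/m_\beta^2<1/m_1^2+1/m_2^2$. Hence the seesaw mechanism lowers every quantile of $m_1$, while it increases the coefficient of $\eta^2$ in $\langle\mbb^2\rangle/\langle m_\beta^2\rangle$. For the texture \eqref{texture} and $\eta\to0$, this proves the two tendencies found numerically in Ref.~\cite{YZ}.

\section{Discussion and outlook}

The statistical predictions of the Froggatt-Nielsen seesaw model can be derived without sampling the couplings. For Gaussian couplings, Eq.~\eqref{exact} gives the joint distribution of the lightest mass and both Majorana phases at any $\eta$. For a strong hierarchy the result becomes independent of the prior, and the factors in Eq.~\eqref{law} have a simple origin. The square root is the Jacobian of the condition $\mbb=0$. The factor $1/(m_2m_3)$ comes from the singularity $1/|\det K|$ produced by three right-handed neutrinos. The power $m_\beta^{-7}$ follows from scale invariance.

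We have not evaluated the quantiles of Eq.~\eqref{exact} at finite $\eta$, and we have not obtained a rate of convergence for general priors. The first task needs only one function of two variables, Eq.~\eqref{Phi}, which can be tabulated once and used for all factorized charge assignments in scans such as that of Ref.~\cite{ISW}. The leptogenesis parameters studied in Ref.~\cite{BDS} are not functions of $K$ and require a separate calculation.

\appendix

\section{Derivation of the Gaussian densities}\label{appA}

\head{The seesaw matrix}
At fixed $X$ we change variables from $M$ to $K$ by $M=X^TK^{-1}X$. On complex symmetric matrices, the congruence by $X$ has the real Jacobian $|\det X|^{2N+2}$ and the inversion has $|\det K|^{-2N-2}$. Therefore
\begin{equation}
f(K)=\pi^{-N(N+1)/2}\,|\det K|^{-2N-2}\,\Big\langle|\det X|^{2N+2}\,e^{-\|X^TK^{-1}X\|^2}\Big\rangle_X .
\end{equation}
A representation of this kind also underlies Refs.~\cite{FGM,YZ}. We perform the average by exchanging two Gaussian integrations, a method familiar from random matrix dualities \cite{Forrester}.

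The exponent depends on $X$ only through $XX^\dagger$. For a standard complex Gaussian $N\times N'$ matrix $\Gamma$, the matrix $S=\Gamma\Gamma^\dagger$ has a density proportional to $(\det S)^{N'-N}e^{-\tr S}$. The factor $|\det X|^{2N+2}$ thus replaces $X$ by such a matrix with $N'=2N+1$. Using $\langle|\det X|^{2N+2}\rangle=\prod_j(N+j)!/(j-1)!$, we get
\begin{equation}
f(K)=c_N\,|\det K|^{-2N-2}\,\Big\langle e^{-\|\Gamma^TK^{-1}\Gamma\|^2}\Big\rangle_\Gamma .
\end{equation}

Let $\Sigma$ be a complex symmetric $N'\times N'$ matrix with weight $e^{-\|\Sigma\|^2}$. Then
\begin{equation}
e^{-\|\Gamma^TK^{-1}\Gamma\|^2}=\Big\langle\exp\big(2i\operatorname{Re}\tr\Sigma^\dagger\Gamma^TK^{-1}\Gamma\big)\Big\rangle_\Sigma .
\end{equation}
The symmetric matrices $K^{-1}$ and $\Sigma^\dagger$ can be diagonalized by unitary congruences, and the unitary factors can be absorbed into $\Gamma$. If $k_i$ and $\sigma_j$ are the singular values of $K$ and $\Sigma$, the trace becomes $\sum_{ij}(\sigma_j/k_i)\Gamma_{ij}^2$. A standard complex Gaussian variable $\gamma$ satisfies $\langle e^{2it\operatorname{Re}\gamma^2}\rangle=(1+4t^2)^{-1/2}$. The average over $\Gamma$ is therefore
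\begin{equation}
\prod_{i,j}\Big(1+\frac{4\sigma_j^2}{k_i^2}\Big)^{-1/2}=|\det K|^{2N+1}\prod_j\det\big(KK^\dagger+4\sigma_j^2\big)^{-1/2}.
\end{equation}
By Eq.~\eqref{takagi}, which holds for any matrix size, $z_j=4\sigma_j^2$ has the weight $|\Delta(z)|e^{-\sum_jz_j/4}$. This proves Eq.~\eqref{dual}.

\head{Integration over the scale}
Let $N=3$ and substitute $z_j\to z_j/\mu^2$ in $\int(d\mu/\mu)\,\mu^{-12}f(K/\mu)$. The factor $1/|\det K|$ gives $\mu^3$, the product gives $\mu^{21}$, and $|\Delta(z)|\,d^7z$ gives $\mu^{-56}$. The remaining integral is
\begin{equation}
\int\frac{d\mu}\mu\,\mu^{-44}\,e^{-\sum_jz_j/4\mu^2}\propto\Big(\sum_jz_j\Big)^{-22},
\end{equation}
which yields Eq.~\eqref{F}. Setting $z_j=t_je_2/e_1$ we obtain
\begin{equation}\label{Phi}
\begin{gathered}
F=e_1^{-5/2}e_2^{-1}\,\Phi\Big(\frac{e_2}{e_1^2},\frac{e_1e_3}{e_2^2}\Big),\\
\Phi(x,x')=\int_{t_j>0}d^7t\,\frac{|\Delta(t)|}{(\sum_jt_j)^{22}}\prod_j\big(xt_j^3+t_j^2+t_j+x'\big)^{-1/2}.
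\end{gathered}
\end{equation}
Newton's inequalities give $0\le x,x'\le1/3$, and $\Phi$ is positive and decreasing in both arguments. Eq.~\eqref{bound} and the continuity of $F$ thus follow if $\Phi(0,0)$ is finite.

To check this, write $t_j=\lambda\omega_j$ with $\sum_j\omega_j=1$, so that the radial measure is $\lambda^5d\lambda$. We have $(t^2+t)^{-1/2}\le t^{-\theta}$ for every $\theta\in[1/2,1]$. Choosing $\theta=1/2$ for $\lambda<1$ and $\theta=13/14$ for $\lambda>1$ gives the integrable powers $\lambda^{3/2}$ and $\lambda^{-3/2}$. In both cases $\prod_j\omega_j^{-\theta}$ is integrable over the simplex.

\head{Charged leptons}
At fixed $y$, the flat measure on $m_\ell$ induces the Haar measure on $V_L$ and $V_R$. For $m_\ell=\nu DYD_R$ the Gaussian weight is
\begin{equation}
\nu^{-18}\exp\big[-\nu^{-2}\tr\big(yV_L^TD^{-2}V_L^*y\;V_R^\dagger D_R^{-2}V_R\big)\big].
\end{equation}
The matrix $yV_L^TD^{-2}V_L^*y$ has the eigenvalues $\ell_i$. By the Harish-Chandra--Itzykson--Zuber formula \cite{HCIZ}, the average of the exponential over $V_R$ is proportional to $\nu^6\det(e^{-\ell_id_j/\nu^2})/\Delta(\ell)$, with $d=(\eta^{-4},\eta^{-2},1)$. Expanding the determinant and integrating with $d\nu/\nu$ gives Eq.~\eqref{Omega}. Both $\Omega$ and $F$ depend on $V_L$ only through $n$, so Eq.~\eqref{post} becomes Eq.~\eqref{exact}.

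\section{Derivation of the inequalities for $\alpha_{21}$}\label{appB}

Insert $x^{-1/2}=\pi^{-1/2}\int_0^\infty d\tau\,\tau^{-1/2}e^{-\tau x}$ for each factor in Eq.~\eqref{dual} or \eqref{F}. At fixed masses, the weight becomes a positive superposition of functions $e^{-s_1e_1-s_2e_2}$ with $s_1,s_2>0$. It suffices to prove Eq.~\eqref{phase} for each of them. By Eq.~\eqref{inv} with $v_i=U_{ei}^*$, the dependence on the phases is
\begin{equation}
\begin{gathered}
\exp\big[-J_{12}\cos\alpha-J_{13}\cos\phi-J_{23}\cos(\phi-\alpha)\big],\\
J_{ij}=2\kappa^2u_iu_j\,(s_1m_im_j+s_2q_iq_j)>0 .
\end{gathered}
\end{equation}
Since $q_3/q_2<m_3/m_2$, Eq.~\eqref{r} gives $J_{13}\le rJ_{12}$. Integrating over $\phi$ yields
\begin{equation}
\rho(\alpha)\propto e^{-J_{12}\cos\alpha}I_0(R_+),\qquad R_\pm=|J_{23}e^{i\alpha}\pm J_{13}| ,
\end{equation}
where $I_0$ is the modified Bessel function. Because $0\le I_0'/I_0<1$,
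\begin{equation}
\frac{d\ln\rho}{d\cos\alpha}<-J_{12}+\frac{J_{13}J_{23}}{R_+}.
\end{equation}
One always has $R_+\ge J_{23}|\sin\alpha|$, and $R_+\ge J_{23}$ if $\cos\alpha\ge0$. Hence $R_+\ge rJ_{23}$ for $|\alpha-\pi|\ge\arcsin r$, and there the derivative is negative. This is the second statement in Eq.~\eqref{phase}.

For the first statement, let $\cos\alpha>0$. The replacement $\alpha\to\pi-\alpha$ exchanges $R_+$ and $R_-$. From $R_+^2-R_-^2=4J_{13}J_{23}\cos\alpha$ and $R_++R_-\ge2J_{23}$ we get $R_+-R_-\le2J_{13}\cos\alpha$. Therefore
\begin{equation}
\frac{\rho(\alpha)}{\rho(\pi-\alpha)}\le e^{-2(J_{12}-J_{13})\cos\alpha}<1 .
\end{equation}

\section{Derivation of the limiting distribution}\label{appC}

We first show that $H$ extends continuously to matrices of rank two. We then show that only a special family of such matrices contributes as $\eta\to0$. Positive constants $c$ and $C$ may change from line to line.

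\head{The density near rank two}
Write $M=L^TL$ and $K=TT^T$, with $T$ equal to a unitary matrix times $\diag(\sqrt{k_i})$. For invertible $K$, the solutions of $K=XM^{-1}X^T$ are $X=TOL$ with $O\in\mathrm O(3,\mathbb C)$ \cite{CI}. The Haar measure of $\mathrm{GL}(3,\mathbb C)$ is $dZ/|\det Z|^6$, and the invariant measure on its quotient by $\mathrm O(3,\mathbb C)$ is $dK/|\det K|^4$. Taking $Z=TO$ gives $dX\propto|\det M|^3|\det K|^{-1}dK\,dO$, with $dO$ the Haar measure. Thus
\begin{equation}\label{Hint}
H(K)\propto\Big\langle|\det M|^3\!\int dO\;\tilde p(TOL)\Big\rangle_M,\qquad \tilde p(X)=\int\frac{d\mu}{\mu^{10}}\,p\big(X/\sqrt\mu\big).
\end{equation}

A ray meets the discontinuities of $p$ in finitely many points. By (i) and dominated convergence, $\tilde p$ is continuous for $X\neq0$ and $\tilde p(X)\le C\|X\|^{-18}$. For Gaussian $p$ it equals a constant times $\|X\|^{-18}$. Note that
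\begin{equation}\label{rows}
\|TOL\|^2=\sum_ik_i\,\big|\text{row}_i(OL)\big|^2 .
\end{equation}
For Gaussian $X$ and $M$, Eq.~\eqref{Hint} is therefore continuous in $k_i>0$ and is a multiple of $F$ for every invertible $K$.

If the density of $M$ is bounded by a Gaussian, it follows directly that $H\le CF$. If $M$ is confined to a compact set of invertible matrices, $\|TOL\|/\|TO\|$ is bounded above and below. The Gaussian ensemble also gives positive probability to a set of this kind, so again $H\le CF$. In both cases
\begin{equation}\label{dom}
H(K)\le C\,e_1^{-5/2}e_2^{-1}.
\end{equation}

Now let $K$ tend to a matrix $K_0$ of rank at least two. Along a subsequence $T\to T_0$, and by Eq.~\eqref{rows} eventually $\|TOL\|^2\ge\frac12\|T_0OL\|^2$. The resulting majorant $C\|T_0OL\|^{-18}$ has a finite integral in Eq.~\eqref{Hint}, by Fatou's lemma and the comparison with $F$. Hence $H(K)$ converges to Eq.~\eqref{Hint} evaluated at $T_0$. This value does not depend on the subsequence. Indeed, by Witt's theorem, two solutions of $T_0T_0^T=K_0$ with the same rank as $K_0$ differ by an element of $\mathrm O(3,\mathbb C)$. So $H$ is continuous on matrices of rank at least two.

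For $w\in\mathbb C$ and $0\neq b\in\mathbb C^2$ define
\begin{equation}
K_0(w,b)=\begin{pmatrix}w&b^T\\ b&0\end{pmatrix},\qquad e_1=|w|^2+2|b|^2,\quad e_2=|b|^4,\quad e_3=0 .
\end{equation}
Since $H$ has degree $-9$, averaging over the direction of $b$ gives
\begin{equation}\label{C0}
\Big\langle\int d^2w\;H\big(K_0(w,b)\big)\Big\rangle=C_0\,|b|^{-7}.
\end{equation}
The constant $C_0$ is finite by Eq.~\eqref{dom}. To see that it is positive, let $\epsilon=e^{2\pi i/3}$ and let $X_0$ have the rows $(1,\epsilon^2,\epsilon)$, $(1,\epsilon,\epsilon^2)$ and $(1,\epsilon,\epsilon^2)$. This matrix has rank two, and $X_0X_0^T=K_0(0,(3,3)^T)$. By (i), $\tilde p(X_0)>0$, and by (ii), $M$ is near the unit matrix with positive probability. Thus $H(X_0X_0^T)>0$, and continuity gives $C_0>0$. The prior will enter the limit only through $C_0$.

\head{Rescaling}
Split $m$ into the entry $m_{ee}$, the column $b=(m_{\mu e},m_{\tau e})^T$ and the lower $2\times2$ block $B$. Then $|m_{ee}|=\mbb$ and $|m_{ee}|^2+|b|^2=m_\beta^2$. By homogeneity, the function averaged in Eq.~\eqref{post} is
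\begin{equation}\label{scaled}
\eta^9H\big(GK_\eta G^T\big),\qquad K_\eta=\begin{pmatrix}m_{ee}/\eta&b^T\\ b&\eta B\end{pmatrix},\qquad G=D^{-1}V_L^*D .
\end{equation}
By (iii), $G$ and $G^{-1}$ are bounded. They change $e_1$ and $e_2$ only by bounded factors.

The entries of $m_{ee}B-bb^T$ are minors of $K_\eta$, so $e_2(K_\eta)\ge\|m_{ee}B-bb^T\|^2$. This matrix never vanishes, since that would require $m_\beta=0$ or $\operatorname{rank}m\le1$. Up to signs and permutations it is a $2\times2$ block of $\adj m$. By the interlacing of singular values its norm is at least $m_1m_2$. This controls large $m_1$, and compactness controls the rest. Hence $e_2(K_\eta)\ge c$ everywhere, and
\begin{equation}\label{dom2}
H\big(GK_\eta G^T\big)\le C\big(m_\beta^2+\mbb^2/\eta^2\big)^{-5/2}.
\end{equation}

Next we choose coordinates around the curve $\mbb=0$. Put $\psi=\phi-\alpha$, $R=|a_2+a_3e^{i\psi}|$ and $g=a_1-R$. By Eq.~\eqref{r}, $R$ is bounded away from zero. At fixed $\psi$ the function $g(m_1)$ is negative at $m_1=0$, and $g'\ge u_1-u_2-u_3>0$. It thus has exactly one zero $\bar m(\psi)$. Define $s$ and $t$ by
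\begin{equation}
m_1=\bar m(\psi)+\eta s,\qquad \alpha+\arg(a_2+a_3e^{i\psi})=\pi+\eta t,\qquad|\eta t|\le\pi .
\end{equation}
Then $dm_1\,d\alpha\,d\phi=\eta^2\,ds\,dt\,d\psi$ and
\begin{equation}
\mbb^2=g^2+4a_1R\sin^2(\eta t/2)\ge c\,\eta^2(s^2+t^2).
\end{equation}
The inequality is immediate for $a_1\ge R/2$. For $a_1<R/2$ one uses in addition $|g|>R/2$. By Eq.~\eqref{dom2}, the integrand is bounded by the integrable function $C(1+s^2+t^2)^{-5/2}$, uniformly in $\eta$ and $V_L$.

\head{The limit}
At fixed $s$, $t$ and $\psi$ we have $K_\eta\to K_0(w,b)$. Here $|b|=m_\beta$ and, up to a fixed phase, $w=g's\pm ia_1t$, with all masses evaluated at $m_1=\bar m(\psi)$. Hence $ds\,dt=d^2w/(a_1g')$.

Take any sequence $\eta\to0$ and any matrices $V_L$ obeying (iii). Along a subsequence,
\begin{equation}
G\to G_0=\begin{pmatrix}e^{i\gamma}&\xi^T\\0&V_2\end{pmatrix},\qquad V_2\in\mathrm U(2),\qquad|\xi|=\lim|n_\perp|/\eta,
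\end{equation}
and
\begin{equation}\label{shift}
G_0K_0(w,b)\,G_0^T=K_0\big(e^{2i\gamma}w+2e^{i\gamma}\xi^Tb,\;e^{i\gamma}V_2b\big).
\end{equation}
Charged lepton mixing thus only shifts and rotates $w$ and rotates $b$. This leaves Eq.~\eqref{C0} unchanged. The average over $\mathrm{U(1)}\times\mathrm{U(2)}$ makes the direction of $b$ uniform. For Gaussian $X$ this average is unnecessary, since $H$ then depends only on the $e_i$.

For a bounded continuous function $h(m_1,\alpha,\phi)$, dominated convergence now gives
\begin{equation}\label{limit}
\eta^{-11}\int\frac{dm_1\,d\alpha\,d\phi}{m_2m_3}\,\langle H\rangle\,h\;\longrightarrow\;C_0\int_{-\pi}^{\pi}\frac{d\psi}{a_1g'}\,\frac{h}{m_2m_3m_\beta^7}.
\end{equation}
The right-hand side is the same for all sequences. The convergence is therefore uniform in $V_L$ and survives the average over $V_L$. The constant $C_0$ cancels upon normalization.

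On the curve $g=0$ one has $a_1g'\,|dm_1|=a_2a_3|\sin\psi|\,|d\psi|$, and
\begin{equation}
4a_2^2a_3^2\sin^2\psi=4a_2^2a_3^2-(a_1^2-a_2^2-a_3^2)^2 .
\end{equation}
Each $a_i^2$ is linear in $m_1^2$. The right-hand side is thus a quadratic polynomial in $m_1^2$, with zeros $m_\pm^2$. This proves Eq.~\eqref{law}. The two signs of $\psi$ give the two solutions of Eq.~\eqref{triangle}.

For inverted ordering, Eq.~\eqref{post} holds with $dm_3/(m_1m_2)$ in place of $dm_1/(m_2m_3)$, up to an $\eta$-independent factor. Eq.~\eqref{dom2} follows as before. The measured parameters now imply $\mbb\ge a_1-a_2-a_3\ge c\,m_2$. The total weight is therefore $\mathcal O(\eta^{14})$, compared with order $\eta^{11}$ in Eq.~\eqref{limit}. This gives the odds $\mathcal O(\eta^3)$.

\section{Derivation of the mean square of $\mbb$}\label{appD}

After multiplication by $\mbb^2/\eta^2$, the integrand of Appendix~\ref{appC} is bounded by $C(1+s^2+t^2)^{-3/2}$, which is still integrable. We may thus pass to the limit as before. For Gaussian couplings, $H(K_0(w,b))$ depends only on $|w|$ and $|b|$. The shift in Eq.~\eqref{shift} then adds $4\langle|\xi^Tb|^2\rangle=2|\xi|^2|b|^2$ to the mean square, which is the second term in Eq.~\eqref{rms}. It remains to compute $\langle|w|^2\rangle$ at $|b|=1$, with the weight $F(2+|w|^2,1,0)\,d^2w$.

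The nonzero eigenvalues of $K_0K_0^\dagger$ form the matrix $\Lambda=\diag(e^\sigma,e^{-\sigma})$, with $2\cosh\sigma=2+|w|^2$. In Eq.~\eqref{dual} the zero eigenvalue supplies a factor $\prod_jz_j^{-1/2}$. With this factor included, the $z_j$ are distributed as the eigenvalues of $2AA^T$, where $A$ is a real standard Gaussian $7\times7$ matrix. The other factors can be written as an integral over a real $2\times7$ matrix $Q$,
\begin{equation}
\prod_j\det(\Lambda+z_j)^{-1/2}\propto\int dQ\,\exp\big[-\tfrac12\tr Q^T\Lambda Q-\tr QAA^TQ^T\big].
\end{equation}
The average over $A$ gives $\det(1+S)^{-7/2}$ with $S=2QQ^T$, and $dQ$ induces the measure $(\det S)^2dS$. Replacing $\Lambda$ by $\Lambda/\mu^2$ and integrating with $d\mu/\mu^{10}$, we obtain
\begin{equation}
F(2\cosh\sigma,1,0)\propto\int_{S>0}dS\,(\det S)^2\det(1+S)^{-7/2}\,(\tr S\Lambda)^{-9/2}.
\end{equation}

Real positive $2\times2$ matrices of unit determinant form a hyperbolic plane, in which the distance $d$ between $S_1$ and $S_2$ obeys $\cosh d=\frac12\tr S_1S_2^{-1}$. Write $S=e^{x}\hat S$ with $\det\hat S=1$, so that $dS\propto e^{3x}dx\,d\hat S$. Let $d_1$ and $d_2$ be the distances of $\hat S$ from the unit matrix and from $\Lambda^{-1}$. Then
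\begin{equation}
F\propto\int d\hat S\;\mathcal Q(\cosh d_1)\,(\cosh d_2)^{-9/2},\qquad \mathcal Q(\zeta)=\int_{-\infty}^\infty\frac{dx\,\cosh x}{(\cosh x+\zeta)^{7/2}} .
\end{equation}
The radial measure $d^2w=2\pi\sinh\sigma\,d\sigma$ is the hyperbolic area element. Hence $\sigma$ is distributed as the distance reached after two independent isotropic steps of lengths $d_1$ and $d_2$. The hyperbolic law of cosines gives $\langle\cosh\sigma\rangle=\langle\cosh d_1\rangle\langle\cosh d_2\rangle$.

The two averages are elementary,
\begin{equation}
\begin{split}
\langle\cosh d_2\rangle&=\frac{\int_1^\infty d\zeta\,\zeta^{-7/2}}{\int_1^\infty d\zeta\,\zeta^{-9/2}}=\frac75,\\
\langle\cosh d_1\rangle-1&=\frac23\,\frac{\int dx\,\cosh x\,(1+\cosh x)^{-3/2}}{\int dx\,\cosh x\,(1+\cosh x)^{-5/2}}=\frac43\cdot\frac{2\pi-\pi/2}{\pi-3\pi/8}=\frac{16}5 .
\end{split}
\end{equation}
In the second line we used $1+\cosh x=2\cosh^2(x/2)$ and $\int_{-\infty}^\infty dx\,\cosh^{-k}x=\pi$, $\pi/2$, $3\pi/8$ for $k=1,3,5$. Therefore
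\begin{equation}
\langle|w|^2\rangle=2\Big(\frac{21}5\cdot\frac75-1\Big)=\frac{244}{25},
\end{equation}
which proves Eq.~\eqref{rms}.

For a directly generated Gaussian matrix the density is $\int(d\mu/\mu)\,\mu^{-12}e^{-e_1/\mu^2}\propto e_1^{-6}$, and the conditional distribution is $\langle e_1^{-6}\rangle\,m_1\,dm_1\,d\alpha\,d\phi$. The same rescaling applies, now with the majorant $C(1+s^2+t^2)^{-11/2}$. The weight $(|w|^2+2|b|^2)^{-6}\,d^2w$ has total mass proportional to $|b|^{-10}$ and mean square $\langle|w|^2\rangle=|b|^2/2$. These are the two results used in the comparison with the seesaw ensemble.

\end{document}
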